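\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\shTor}{\mathcal{T}\!\mathit{or}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Esh}{\mathcal{E}}
\newcommand{\Fsh}{\mathcal{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\mf}{\mathfrak}

\title[A short proof of the homological Kleiman--Bertini theorem]{A short proof of the general homological Kleiman--Bertini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sierra proved that if a coherent sheaf has no higher $\shTor$ against the orbit closures of a smooth algebraic group, then its general translate has no higher $\shTor$ against any given coherent sheaf. We give a short proof of this theorem and of its relative form, over any field and with no restriction on singularities. We pull back a single free resolution along the action map and slice it in two directions. Nakayama's lemma handles one direction and generic freeness the other; no double complex or spectral sequence is needed.
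\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Throughout, $k$ is an arbitrary field and $\kbar$ is an algebraic closure. Schemes are of finite type over $k$, apart from those obtained by extending scalars.

Coherent sheaves $\Fsh$ and $\Esh$ on a scheme $X$ are called \emph{homologically transverse} if $\shTor_j^X(\Fsh,\Esh)=0$ for every $j\geq 1$. We then write $\Fsh\perp\Esh$, and we abbreviate $\Fsh\perp\Osh_Z$ to $\Fsh\perp Z$. If $g$ is an automorphism of $X$, we write $g\Fsh$ for $g_*\Fsh$. Miller and Speyer found the following analogue for sheaves of Kleiman's theorem on general translates \cite{Kl}.

\begin{theorem}[\cite{MS}]\label{thm-MS}
Suppose that a smooth algebraic group $G$ acts transitively on a variety $X$. Given coherent sheaves $\Fsh$ and $\Esh$ on $X$, one has $g\Fsh\perp\Esh$ for all $k$-points $g$ of some dense open subset of $G$.
\end{theorem}

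Transitivity cannot simply be dropped. An orbit closure is stable under $G$, so a sheaf that is not homologically transverse to it cannot be made so by translation. Sierra showed that this is the only obstruction.

\begin{theorem}[{\cite[Theorem~1.2]{Si}}]\label{thm-main}
Suppose that a smooth algebraic group $G$ acts on a scheme $X$. For a coherent sheaf $\Fsh$ on $X$, the first statement below implies the second, and the converse holds if $k=\kbar$.
\begin{enumerate}
\item $\Fsh_{\kbar}\perp Z$ whenever $Z\subseteq X_{\kbar}$ is the closure of the $G(\kbar)$-orbit of a closed point.
\item Every coherent sheaf $\Esh$ on $X$ admits a dense open $U\subseteq G$ with $g\Fsh\perp\Esh$ for all $g\in U(k)$.
\end{enumerate}
\end{theorem}

This result contains Theorem~\ref{thm-MS} and is the homological counterpart of a transversality theorem of Speiser \cite{Sp}. It is an ingredient in the proof by Anderson, Griffeth and Miller of positivity in equivariant $K$-theory \cite{AGM}.

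The purpose of this note is to give a simpler proof of Theorem~\ref{thm-main}. The only earlier proof we know is Sierra's, which has two parts. One uses base change identities for relative $\shTor$ sheaves and the local criterion for flatness to show that the family of all translates of $\Fsh$ is flat over $X$. The other is a theorem on flat families. Its key step \cite[Lemma~3.2]{Si}, adapted from \cite{MS}, embeds the family in a product as a graph, resolves both sheaves there, and runs the spectral sequences of two double complexes.

We work with one ordinary complex. Take a local free resolution of $\Fsh$, and let $C$ be its pullback along the action map $G\times X\to X$. Condition (1) makes $C$ acyclic on each slice $G\times\{x\}$. By Nakayama's lemma, $C\otimes\Esh$ is then acyclic, where $\Esh$ is pulled back from the second factor. The terms of $C\otimes\Esh$ are flat over $G$, so it remains acyclic on $\{g\}\times X$ wherever the single sheaf $H_0(C\otimes\Esh)$ is flat over $G$. This holds for general $g$, and it says that $\Fsh\perp g\Esh$. The argument does not resolve $\Esh$, and it never needs to establish flatness of the family of translates over $X$.

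Several ideas here are borrowed. Applying generic flatness over $G$ to the family of intersections is Kleiman's idea, carried over to sheaves in \cite{MS}. Passing from groups to families of maps follows Speiser. The passage from orbit closures to orbit maps, and the use of invariance for the converse implications, are taken from \cite{Si}. Lemma~\ref{lem-nak} is a case of Nakayama's lemma for half-exact functors \cite{OB}, a relative of the local criterion for flatness; we include its proof. Bell, Satriano and Sierra \cite[\S 6]{BSS} also specialize $\shTor$ from $G\times X$ to a general translate, for nonsingular $X$.

Our notation is as follows. Products of schemes are over $k$, and a subscript $K$ denotes extension of scalars to a field $K$. For a point $a$ of a scheme, $\{a\}$ means $\Spec k(a)$. Groups act on the left, $\mu\colon G\times X\to X$ is the action, and orbit closures have their reduced structure. Complexes live in homological degrees $\geq 0$, and \emph{acyclic} means that $H_j=0$ for all $j\geq1$.

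\section{Generalizations}\label{sec-gen}

Homological transversality makes sense for quasicoherent sheaves $\Fsh$ and $\Esh$ on two $X$-schemes $W$ and $Y$. We write $\Fsh\perp_X\Esh$, or just $\Fsh\perp\Esh$, if
\[ \Tor_j^{\Osh_{X,x}}(\Fsh_w,\Esh_y)=0 \qquad (j\geq 1) \]
whenever $w\in W$ and $y\in Y$ have the same image $x\in X$. Since $\Tor$ commutes with localization, this is the notion used in \cite[\S 2]{Si}, and it can be tested on affine covers. In an affine chart over $\Spec R\subseteq X$, with modules of sections $F$ and $E$, it says that $P\otimes_RE$ is acyclic, where $P$ is a free $R$-resolution of $F$. Two rules follow at once, with no finiteness assumptions.
\begin{itemize}
\item[(a)] \emph{If $u\colon Y'\to Y$ is flat, then $\Fsh\perp\Esh$ implies $\Fsh\perp u^*\Esh$. The converse holds if $u$ is also surjective.} Indeed, the $\Tor$ modules are extended along the faithfully flat maps $\Osh_{Y,u(y')}\to\Osh_{Y',y'}$.
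\item[(b)] \emph{If $Y\to X$ factors through $X_K$, then $\Fsh\perp_X\Esh$ if and only if $\Fsh_K\perp_{X_K}\Esh$.} Indeed, $P_K$ resolves $F_K$, and $P_K\otimes_{R_K}E=P\otimes_RE$.
\end{itemize}

Let $G$ act on $X$, and let $f\colon W\to X$ be the structure map. For any point $g\in G$, let $g\Fsh$ be the pullback of $\Fsh$ to $\{g\}\times W$, which is an $X$-scheme by $(g,w)\mapsto gf(w)$. Define $g\Esh$ in the same way. For rational $g$ and $W=X$ this agrees with the earlier notation. Our method also gives Sierra's relative theorem.

\begin{theorem}[{\cite[Theorem~2.1]{Si}}]\label{thm-rel}
Suppose that a smooth algebraic group $G$ acts on $X$. Given a morphism $f\colon W\to X$ and a coherent sheaf $\Fsh$ on $W$, these statements are equivalent.
\begin{enumerate}
\item $\Fsh_{\kbar}\perp_{X_{\kbar}} Z$ whenever $Z\subseteq X_{\kbar}$ is the closure of the $G(\kbar)$-orbit of a closed point.
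\item Every coherent sheaf $\Esh$ on an $X$-scheme $Y$ admits a dense open $U\subseteq G$ with $g\Fsh\perp\Esh$ for all closed points $g\in U$.
\item The pullback of $\Fsh$ to $G\times W$ is flat over $X$ via $\rho\colon(g,w)\mapsto gf(w)$.
\end{enumerate}
\end{theorem}

We deduce both theorems from a statement that involves no group and has no flatness hypothesis. It says that transversality to all slices of a product in one direction forces transversality to the general slice in the other.

\begin{theorem}\label{thm-slice}
Let $f\colon W\to X$ and $\phi\colon A\times Y\to X$ be morphisms, with $A$ reduced, and regard the slices of $A\times Y$ as $X$-schemes through $\phi$. Let $\Fsh$ and $\Esh$ be coherent sheaves on $W$ and $Y$, and let $\Esh_a$ be the pullback of $\Esh$ to $\{a\}\times Y$.

If $\Fsh\perp A\times\{y\}$ for every closed point $y\in Y$, then $\Fsh\perp\Esh_a$ for all $a$ in a dense open subset of $A$.
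\end{theorem}

\section{Proofs}\label{sec-proofs}

Beyond basic commutative algebra, we quote only Grothendieck's \emph{generic freeness} lemma \cite[Theorem~14.4]{Eis}: if $D$ is a Noetherian domain and $H$ is a finitely generated module over a finitely generated $D$-algebra, then $H[1/d]$ is free over $D[1/d]$ for some nonzero $d\in D$. In particular, a morphism of finite type to a reduced Noetherian scheme is flat over a dense open subset.

\begin{lemma}\label{lem-nak}
Let $T\to B$ be a flat homomorphism of finitely generated $k$-algebras, and let $C$ be a complex of finite free $B$-modules. If $C\otimes_TT/\mf m$ is acyclic for every maximal ideal $\mf m$ of $T$, then $C\otimes_TE$ is acyclic for every finitely generated $T$-module $E$.
\end{lemma}

\begin{proof}
Fix $j\geq1$ and a maximal ideal $\mf n$ of $B$. Its preimage $\mf m\subset T$ is maximal, by the Nullstellensatz. We must show that the finitely generated $B_{\mf n}$-module $h(E)=H_j(C\otimes_TE)_{\mf n}$ is zero. By Noetherian induction we may assume that $E\neq0$ and that $h(E/N)=0$ for every nonzero submodule $N$. Since the terms of $C$ are $T$-flat, the sequence $h(N)\to h(E)\to h(E/N)=0$ is exact.

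If $E$ has a submodule $N\cong T/\mf m$, then $h(N)=0$ and we are done. Otherwise $\mf m$ is not an associated prime of $E$, and prime avoidance gives a nonzerodivisor $t\in\mf m$ on $E$. Taking $N=tE\cong E$ shows that $h(E)=t\,h(E)$. So $h(E)=0$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-slice}]
Shrinking $A$ and treating its components separately, we may assume that $A=\Spec D$ for a domain $D$. Transversality can be tested on finitely many affine charts, so it is enough to treat one. It consists of open subschemes
\[ \Spec R\subseteq X,\quad \Spec S\subseteq W,\quad \Spec T\subseteq Y,\quad \Spec B\subseteq A\times\Spec T, \]
where $\Spec S$ and $\Spec B$ map into $\Spec R$. Let $F$ and $E$ be the modules of sections of $\Fsh$ and $\Esh$ over $\Spec S$ and $\Spec T$.

Write $S$ as a quotient of $R[z]=R[z_1,\dots,z_n]$, and let $P$ be a resolution of $F$ by finite free $R[z]$-modules. It is also a free $R$-resolution. (For Theorem~\ref{thm-main} one may take $S=R$ and $n=0$.) Put
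\[ C=P\otimes_RB. \]
The terms of $C$ are finite free $B[z]$-modules, and $B[z]$ is flat over $D\otimes_kT$, hence over $T$. The hypothesis says that $C\otimes_TT/\mf m$ is acyclic for every maximal ideal $\mf m$. We must show that $(C\otimes_TE)\otimes_Dk(a)$ is acyclic for general $a$.

By Lemma~\ref{lem-nak}, $C\otimes_TE$ is a resolution of $H=H_0(C\otimes_TE)$. Its terms $C_i\otimes_{D\otimes_kT}(D\otimes_kE)$ are $D$-flat, because $C_i$ is flat over $D\otimes_kT$ and $D\otimes_kE$ is free over $D$. Therefore
\[ H_j\bigl((C\otimes_TE)\otimes_Dk(a)\bigr)=\Tor_j^D(H,k(a)). \]
As $H$ is a finitely generated $B[z]$-module, generic freeness gives $d\neq0$ with $H[1/d]$ free over $D[1/d]$. The right side then vanishes for all $j\geq1$ and all $a\in\Spec D[1/d]$.
\end{proof}

We now bring in the group. From here on $G$, $X$, $f$ and $\Fsh$ are as in Theorem~\ref{thm-rel}; in Theorem~\ref{thm-main}, $f$ is the identity.

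\begin{lemma}\label{lem-orbit}
Regard $G\times\{x\}$ as an $X$-scheme through $\mu$. Condition {\rm(1)} implies that
\begin{equation}\tag{$*$}\label{star}
\Fsh\perp G\times\{x\}\quad\text{for every closed point }x\in X.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\bar x\in X(\kbar)$ over $x$, and let $Z$ be its orbit closure. Since $G_{\kbar}$ is reduced, $g\mapsto g\bar x$ defines a morphism $G_{\kbar}\to Z$. It is flat over a dense open subset of $Z$, and this subset meets the orbit. So it is flat at one closed point, hence by translation at all of them, and hence everywhere. Now (1) and (b) give $\Fsh\perp_XZ$, so $\Fsh\perp_X G_{\kbar}$ by (a). Applying (a) to the faithfully flat $X$-morphism $G_{\kbar}\to G\times\{x\}$ gives \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume (1). By Lemma~\ref{lem-orbit}, Theorem~\ref{thm-slice} applies with $\phi=\mu$. It gives a dense open $V\subseteq G$ such that $\Fsh\perp g\Esh$, or equivalently $g^{-1}\Fsh\perp\Esh$, for all $g\in V(k)$. Take $U=V^{-1}$.

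Conversely, assume (2) and $k=\kbar$. If $Z$ is an orbit closure, then $g\Fsh\perp Z$ for some $g\in G(k)$. Since $g^{-1}Z=Z$, it follows that $\Fsh\perp Z$.
\end{proof}

This completes the proof of the main theorem. For the relative form it remains to allow nonrational points of $G$ and to account for condition (3).

\begin{proof}[Proof of Theorem~\ref{thm-rel}]
We show that each condition is equivalent to \eqref{star}. A point $g\in G$ with residue field $K$ defines an automorphism of $X_K$. Using this and rule (b), once for each sheaf, we get
\[ g\Fsh\perp_X\Esh \iff g\Fsh\perp_{X_K}\Esh_K \iff \Fsh_K\perp_{X_K}g^{-1}\Esh \iff \Fsh\perp_Xg^{-1}\Esh. \]
Since inversion is an automorphism of the scheme $G$, we may replace $g\Fsh\perp\Esh$ in (2) by $\Fsh\perp g\Esh$.

\eqref{star} $\Rightarrow$ (2). Let $r\colon Y\to X$ be the structure map. If $y\in Y$ is closed, then so is $r(y)$, and $G\times\{y\}\to G\times\{r(y)\}$ is flat. Thus $\Fsh\perp G\times\{y\}$ by (a). Apply Theorem~\ref{thm-slice} with $\phi(g,y)=g\,r(y)$.

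(2) $\Rightarrow$ \eqref{star}. Take $Y=G\times\{x\}$ and $\Esh=\Osh_Y$. Then $\Fsh\perp\{g\}\times G\times\{x\}$ for some $g$. The $X$-morphism $(g,g',x)\mapsto(gg',x)$ to $G\times\{x\}$ is faithfully flat, being a translation followed by a projection. Apply (a).

(1) $\Leftrightarrow$ \eqref{star}. One direction is Lemma~\ref{lem-orbit}. For the other, \eqref{star} persists over $\kbar$ by (a) and (b), so we may assume $k=\kbar$. We have just seen that (2) holds. For an orbit closure $Z$ it gives $g\in G(k)$ with $\Fsh\perp gZ$, and $gZ=Z$.

(3) $\Leftrightarrow$ \eqref{star}. Form charts and complexes $C$ as in the proof of Theorem~\ref{thm-slice}, with $\phi=\mu$ and without shrinking $A=G$. The map $\mu$ is flat, being an automorphism of $G\times X$ followed by a projection. So $C$ is a $T$-flat resolution of $F\otimes_RB$, and
\[ H_j(C\otimes_TN)=\Tor_j^T(F\otimes_RB,N) \]
for every $T$-module $N$. By Lemma~\ref{lem-nak}, \eqref{star} holds if and only if $F\otimes_RB$ is $T$-flat in every chart. This says that the pullback of $\Fsh$ to $W\times_{X,\mu}(G\times X)$ is flat over the last factor $X$. The isomorphism
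\[ G\times W\longrightarrow W\times_{X,\mu}(G\times X),\qquad (g,w)\longmapsto\bigl(w,\,g^{-1},\,gf(w)\bigr), \]
respects the projections to $W$ and identifies $\rho$ with the last projection. So this flatness is condition (3).
\end{proof}

\end{document}
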